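\documentclass{article}
\title{A short construction of finitary codings for Poisson representable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\eps{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Select finite subsets of $\Z^d$ independently, with translation-invariant probabilities, and consider the set of covered sites. Spinka proved that this random set is a finitary factor of an IID process when the size of the selected sets has all exponential moments. We give a short and elementary proof. The coding is explicit: it repeatedly applies a piecewise linear map to pairs consisting of one bit and one uniform random variable, and all variables remain independent throughout.
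\end{abstract}

\section{Introduction}

Fix $d \ge 1$, and write $A \Subset \Z^d$ when $A$ is a finite non-empty subset of $\Z^d$. Let $X=(X_A)_{A \Subset \Z^d}$ be a family of independent bits with $\P(X_A=1)=p_A<1$, and call $A$ \emph{selected} if $X_A=1$. For $v \in \Z^d$, set
\[ \bar X_v := \max_{A \ni v} X_A \qquad\text{and}\qquad \hat X_v := \{ A-v : v \in A,~ X_A=1 \} . \]
Thus $\bar X_v$ tells us whether $v$ is covered by a selected set, and $\hat X_v$ tells us by which ones. The process $\bar X$ is Poisson representable in the sense of Forsstr\"om, Gantert and Steif~\cite{FGS}, who asked whether it is a finitary factor of an IID process in the stationary case in which only pairs can be selected~\cite[Question~7]{FGS}. Spinka answered this with the following much more general theorem. The purpose of this note is to give a simpler proof of it.

\begin{thm}[{Spinka~\cite[Theorem~1.1]{Spinka}}]\label{thm:main}
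Assume that $p_{A+v}=p_A$ for all $A \Subset \Z^d$ and $v \in \Z^d$, and that
\begin{equation}\label{eq:moments}
 \sum_{A \Subset \Z^d : 0 \in A} p_A e^{\lambda |A|} < \infty \qquad\text{for all }\lambda>0 .
\end{equation}
Then both $\bar X$ and $\hat X$ are finitary factors of an IID process.
\end{thm}

In~\cite{Spinka} the theorem is stated for $\bar X$, and the stronger conclusion for $\hat X$ is pointed out in the subsequent discussion. That paper also shows that one exponential moment is necessary but not sufficient, and gives other sufficient conditions, involving $p_{\{0\}}$ or the geometry of the sets. We do not revisit those results.

\subsection{Discussion and proof overview}

Let $\omega=(\omega_v)_{v \in \Z^d}$ be IID, and let $\cF_n$ be the $\sigma$-algebra generated by $(\omega_v)_{\|v\| \le n}$. As in~\cite{Spinka}, the $\omega_v$ need not be finite-valued. A measurable map $\Phi$ that commutes with translations is \textbf{finitary} if $\Phi(\omega)_0$ is $\cF_R$-measurable for some almost surely finite stopping time $R$ of $(\cF_n)$, called a \textbf{coding radius}. A process with the law of such a $\Phi(\omega)$ is a \textbf{finitary factor of IID}. Storing each $X_A$ at one of the sites of $A$ does not usually give a finitary map, because the origin must then consult infinitely many sites in order to learn that it is not covered. One needs a way for a site to rule out all but finitely many of the sets containing it at once.

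The proof in~\cite{Spinka}, which to our knowledge is the only earlier one, achieves this as follows. The sets are grouped into scales by diameter. A stochastic domination lemma, proved by sprinkling and estimating conditional probabilities, bounds the union of the selected sets of one scale by a sparse Bernoulli percolation~\cite[Lemmas~2.1 and~2.2]{Spinka}. To turn this domination into a finitary map, one builds for each scale a random net by a greedy algorithm, forms its Voronoi partition, and bounds the number of cells that meet a ball~\cite[Lemma~3.2]{Spinka}. Independent copies of the percolation are distributed among nearby cells, a monotone coupling is sampled in each cell, and the scales are combined by the Borel--Cantelli lemma.

Our proof needs no domination lemma and no random partition. Each site carries a single uniform \emph{label}. A set $A$ is proposed with the inflated probability $p_A\eps^{-|A|}$, where the threshold $\eps$ depends on the shape of $A$. The proposal then visits the sites of $A$ in turn, and is discarded if it meets a label larger than~$\eps$. After each visit the label is replaced by its conditional quantile given whether the proposal is now alive. This makes the label uniform and independent of the proposal, so it can be used again.

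Two observations complete the argument. First, all translates of a shape can be treated in parallel: if they visit their sites in the same order, then no two of them are ever at the same site at the same time. Second, a visit can lower a label only slightly, whatever the state of the visitor. As we go through the shapes the thresholds tend to zero, and a site eventually knows that its label will stay above all remaining thresholds.

The plan of letting a site rule out all but finitely many sets, and the weights $p_A\eps^{-|A|}$ with $\eps$ tending slowly to zero, are taken from~\cite{Spinka}. Rescaling a uniform variable in order to reuse it is a standard device in random variate generation; see, for example, \cite{HH,DS}. Local updates that preserve a product measure are familiar from Burke's theorem on queues~\cite{Burke}. Our contribution is to combine these ideas through the two observations above. No result from these papers is used in the proof.

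\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:thinning} describes a single visit. Section~\ref{sec:coding} contains the proof of Theorem~\ref{thm:main}, followed by two remarks on what else the construction gives.

\section{Thinning a bit}\label{sec:thinning}

For $r \in [0,1)$ and $\eps \in (0,1]$, define a map $\varphi_{r,\eps}$ from $\{0,1\} \times [0,1]$ to itself by
\[ \varphi_{r,\eps}(b,u) := \begin{cases} (1,\,u/\eps) &\text{if $b=1$ and $u \le \eps$}, \\ (0,\,F(u)) &\text{otherwise}, \end{cases}
\qquad\text{where}\qquad F(u) := \frac{u-r\min\{u,\eps\}}{1-r\eps} . \]
It is immediate from the formula that $(b',u')=\varphi_{r,\eps}(b,u)$ always satisfies
\begin{equation}\label{eq:pointwise}
 b' = b \cdot \mathbf{1}_{\{u \le \eps\}} \qquad\text{and}\qquad u' \ge u-r .
\end{equation}

\begin{lemma}\label{lem:thinning}
Let $B$ and $U$ be independent, with $B$ Bernoulli of parameter $r$ and $U$ uniform on $[0,1]$, and let $(B',U') := \varphi_{r,\eps}(B,U)$. Then $B'$ and $U'$ are independent, with $B'$ Bernoulli of parameter $r\eps$ and $U'$ uniform on $[0,1]$.
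\end{lemma}
\begin{proof}
Let $t \in [0,1]$. We have $\P(B'=1,\,U' \le t)=\P(B=1,\,U \le \eps t)=r\eps t$. Next, since
\[ \P(B'=0,\,U \le u)=u-r\min\{u,\eps\} \qquad\text{for } u \in [0,1], \]
$F$ is the conditional distribution function of $U$ given $B'=0$. As $F$ is continuous, $U'=F(U)$ is uniform given $B'=0$. Hence $\P(B'=0,\,U' \le t)=(1-r\eps)t$.
\end{proof}

\section{Finitary coding}\label{sec:coding}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A_1,A_2,\dots$ be a list containing one set from each translation class, so that every $A \Subset \Z^d$ equals $A_i+x$ for a unique pair $(i,x)$. Write $A_i=\{a_{i,1},\dots,a_{i,n_i}\}$, where $n_i:=|A_i|$, and $p_i:=p_{A_i}$. Exactly $n_i$ translates of $A_i$ contain the origin, so by~\eqref{eq:moments} there are integers $N_1<N_2<\cdots$ with
\[ \sum_{i \ge N_k} n_i p_i k^{n_i} \le 2^{-k} \qquad\text{for all } k \ge 1. \]
Put $\eps_i:=1$ for $i<N_1$ and $\eps_i:=1/k$ for $N_k \le i<N_{k+1}$, and let $r_i:=p_i\eps_i^{-n_i}$. Then $r_i<1$, $\eps_i \downarrow 0$ and $\sum_i n_ir_i<\infty$. In particular,
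\[ \delta_i := \eps_i + \sum_{j \ge i} n_jr_j \to 0 \qquad\text{as } i \to \infty . \]

\smallskip
\noindent\emph{The construction.}
Each site $x \in \Z^d$ holds a label $U_x$ and bits $B_{i,x}$, $i \ge 1$. Initially all of these are independent, with $U_x$ uniform on $[0,1]$ and $B_{i,x}$ Bernoulli of parameter $r_i$. The initial values form our IID process $\omega$. We update them in stages $i=1,2,\dots$, where stage $i$ consists of steps $m=1,\dots,n_i$. In step $m$ of stage $i$, simultaneously for all $x \in \Z^d$, we replace the pair
\begin{equation}\label{eq:pair}
 \big(B_{i,x},\,U_{x+a_{i,m}}\big)
\end{equation}
by its image under $\varphi_{r,\eps_i}$, where $r=r_i\eps_i^{m-1}$. Define $X_{A_i+x}$ to be the value of $B_{i,x}$ at the end of stage $i$; this bit is not touched afterwards. The map $\omega \mapsto X$ is measurable and commutes with translations.

\smallskip
\noindent\emph{The output has the correct law.}
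In any one step, the pairs~\eqref{eq:pair} for different $x$ have no variable in common. By Lemma~\ref{lem:thinning} and induction on the steps, after step $m$ of stage $i$ the current values of all labels and all bits are mutually independent, the labels are uniform, and the bits $B_{i,x}$ have parameter $r_i\eps_i^m$. In particular, for every $i$, the variables $(X_{A_j+x})_{j \le i,\, x \in \Z^d}$ are independent, with parameters $r_j\eps_j^{n_j}=p_j$. So $X$ has the required law.

\smallskip
\noindent\emph{The coding is finitary.}
Let $E_i$ be the event that the label of the origin exceeds $\delta_i$ at the start of stage~$i$. This label is uniform, so $\P(E_i) \ge 1-\delta_i \to 1$. Hence $I:=\min\{i : E_i \text{ occurs}\}$ is almost surely finite.

Suppose that $E_i$ occurs. Stage $j$ updates the label of the origin $n_j$ times, and by~\eqref{eq:pointwise} each of these updates lowers it by at most $r_j$. By the definition of $\delta_i$, the label therefore exceeds $\eps_i$ at all times from the start of stage $i$ on. Now let $j \ge i$ and $0 \in A_j+x$. In some step of stage $j$, the bit $B_{j,x}$ is paired with the label of the origin, which exceeds $\eps_i \ge \eps_j$. By~\eqref{eq:pointwise}, the bit is zero after this step and remains so. Thus, on $E_i$, the value of $\hat X_0$ is determined by the finitely many variables
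\begin{equation}\label{eq:finite}
 X_{A_j+x}, \qquad j<i, \quad 0 \in A_j+x .
\end{equation}
The event $E_i$ and the variables~\eqref{eq:finite} are produced by the finitely many steps preceding stage $i$, each of which has finite range. So they are $\cF_{\rho_i}$-measurable for some deterministic $\rho_i$, and we may take $\rho_1<\rho_2<\cdots$. Then $R:=\rho_I$ is an almost surely finite stopping time, and $\hat X_0$ is $\cF_R$-measurable. So is $\bar X_0=\mathbf{1}_{\{\hat X_0 \neq \emptyset\}}$.
\end{proof}

\begin{remark}
Stochastic domination can be read off from the construction. Suppose that the sum in~\eqref{eq:moments} is finite for just one $\lambda>0$. Use a constant threshold $\eps_i=\eps<1$, close enough to $1$ that all $r_i<1$ and $\sum_i n_ir_i<\infty$. The output still has the correct law, and $\kappa:=\prod_i(1-r_i)^{n_i}$ is positive. In the notation of Section~\ref{sec:thinning},
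\[ 1-F(u)=\P(U>u \mid B'=0) \le \frac{1-u}{1-r}, \]
so every update satisfies $1-u' \le (1-u)/(1-r)$. Hence a label that starts above $q:=1-\kappa(1-\eps)$ stays above $\eps$ forever, and its site is not covered. It follows that $\bar X$ is dominated by an IID process of density $q<1$. This recovers the sufficiency part of~\cite[Theorem~1.5]{Spinka} for translations of $\Z^d$.
\end{remark}

\begin{remark}
The proof uses no geometric property of $\Z^d$, and Theorem~\ref{thm:main} holds on any infinite finitely generated group, amenable or not, acting on itself by left multiplication. One pairs $B_{i,x}$ with $U_{xa_{i,m}}$ in~\eqref{eq:pair}. The only new point is that $A_i$ may have a stabilizer of finite order $h_i>1$, so that each translate of $A_i$ has $h_i$ bits, and $n_i/h_i$ translates contain the identity. We then select a translate when at least one of its bits survives, and replace $p_i$ by $p'_i:=1-(1-p_i)^{1/h_i}$. Since $p'_i \le p_i/(h_i(1-p_i))$ and $\sup_i p_i<1$, the moment assumption gives $\sum_i n_ip'_ik^{n_i}<\infty$ for all $k$, and the rest of the proof is unchanged.
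\end{remark}

\end{document}
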